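\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\textbf{Free minimal actions are not determined by their algebraic crossed products}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A free action of a group on the Cantor set can be recovered, up to continuous orbit equivalence, from its algebraic crossed product together with the diagonal subalgebra. We show that the diagonal cannot be forgotten, whatever the ring of coefficients. We construct arbitrarily many free, minimal and expansive actions of one finitely generated amenable group which have isomorphic crossed products over $\Z$, no two of them being continuously orbit equivalent. For each prime $p$ we also construct two such actions whose crossed products over a field $k$ are isomorphic exactly when $k$ is not of characteristic $p$. Thus a minimal principal ample groupoid is not determined by its Steinberg algebras, and isomorphism of these algebras depends on the ground field. We give applications to Cartan subalgebras, to involutions, and to full groups and $L^{p}$ crossed products.
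\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a finite set. The ring of integer matrices indexed by $X$ determines the set $X$ up to bijection. If a finite group $G$ acts on $X$, however, this ring with its $G$-action only depends on the lattice $\Z[X]$, and non-isomorphic $G$-sets can have isomorphic lattices. To recover the $G$-set one also has to know which matrices are diagonal.

Matrix rings are the simplest convolution algebras of groupoids, and the reconstruction theorems for such algebras likewise require the diagonal. For groupoids with isotropy this is unavoidable, as group rings already show. For groupoids without isotropy the situation is less clear, because two $G$-sets with isomorphic lattices are told apart precisely by their stabilizers. The purpose of this work is to show that the diagonal is still needed for free minimal actions.

\begin{center} \textit{Crossed products} \end{center}

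Let a countable group $\Gamma$ act on a compact totally disconnected space $E$, and let $k$ be a commutative ring. We denote by $C(E,k)$ the ring of locally constant functions. The \emph{algebraic crossed product} $C(E,k)\rtimes\Gamma$ consists of the finite sums $\sum f_{\gamma}\gamma$ with $f_{\gamma}\in C(E,k)$, multiplied by the rule $\gamma f\gamma^{-1}=f\circ\gamma^{-1}$. It is the Steinberg algebra of the transformation groupoid, and $C(E,k)$ is its \emph{diagonal}. It has a $k$-linear involution given by $f^{*}=f$ and $\gamma^{*}=\gamma^{-1}$.

The action is \emph{minimal} if all orbits are dense. It is \emph{expansive} if the translates of some finite clopen partition separate points. When $\Gamma$ is finitely generated and the action is free, minimal and expansive, the crossed product over a field is a finitely generated simple algebra.

Two actions, on $E$ and on $E'$, are \emph{continuously orbit equivalent} if there are a homeomorphism $h:E\to E'$ and continuous maps $c:\Gamma\times E\to\Gamma$ and $c':\Gamma\times E'\to\Gamma$ with
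$$h(\gamma e)=c(\gamma,e)h(e), \qquad h^{-1}(\gamma e')=c'(\gamma,e')h^{-1}(e').$$
For free actions this means that the transformation groupoids are isomorphic \cite{li}. When $k$ is an integral domain, it is also equivalent to the existence of a ring isomorphism of the crossed products taking one diagonal onto the other \cite{abhs}. We call the latter statement the \emph{reconstruction theorem}.

\begin{center} \textit{Statement of the results} \end{center}

Our main result is the following.

\begin{thm}\label{ti1}{(See Thm. \ref{t1})}
For each $r\geq 1$ there are a finitely generated amenable group $\Gamma$ and $2^{r}$ free, minimal and expansive actions of $\Gamma$ on Cantor sets $E_{J}$ with the following properties.
\begin{enumerate}
\item The rings $C(E_{J},\Z)\rtimes\Gamma$ are all isomorphic. Hence so are the crossed products over any commutative ring.
\item The algebras $C(E_{J},\mathbb{R})\rtimes\Gamma$ are all isomorphic as algebras with involution.
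\item No two of the actions are continuously orbit equivalent.
\end{enumerate}
\end{thm}

The second result shows that the amount of information retained by the crossed product varies with the coefficients.

\begin{thm}\label{ti2}{(See Thm. \ref{t2})}
For each prime $p$ there are a finitely generated amenable group $\Gamma$ and two free, minimal and expansive actions of $\Gamma$ on Cantor sets $E$ and $E'$ such that, for every field $k$,
$$C(E,k)\rtimes\Gamma\simeq C(E',k)\rtimes\Gamma \ \text{ as $k$-algebras} \quad\Longleftrightarrow\quad \mathrm{char}\,k\neq p.$$
\end{thm}

The two proofs have the same outline. We begin with non-free actions of lamplighter type, whose crossed products are isomorphic for a linear reason. We make them free by taking the product with a subshift $Z_{\omega}$ depending on a sequence $\omega$. This preserves the isomorphism, but it removes the stabilizers that distinguished the actions. To recover them we let $\omega$ vary. An orbit equivalence, or an isomorphism of algebras, is described by a finite amount of data. If one exists for a non-meagre set of parameters, then a single description is valid on a somewhere dense set. It then remains valid in a limit where $Z_{\omega}$ becomes finite and the stabilizers reappear.

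\begin{center} \textit{Three applications} \end{center}

In \S\ref{sapp} we obtain finitely generated simple algebras, over any field, with arbitrarily many diagonals that are inequivalent under automorphisms. We also obtain rings with arbitrarily many inequivalent involutions which become equivalent over $\mathbb{R}$. Finally, the integral crossed product determines neither the topological full group nor the isometry class of the $L^{p}$ crossed product for $p\neq 2$.

\begin{center} \textit{Related works} \end{center}

Reconstruction from an algebra and its diagonal was proved in \cite{abhs} and extended in \cite{cr,st}. For $L^{p}$ crossed products with $p\neq 2$ the diagonal is determined by the norm \cite{cgt}. For $C^{*}$-algebras it is not, already for minimal $\Z$-actions \cite{gps}, but the isomorphisms in that case come from a limiting process and are not asserted to preserve the algebraic crossed products. We do not know of an earlier example of non-isomorphic minimal principal groupoids with isomorphic Steinberg algebras. Our results leave open the analogous question for the groupoids of finite graphs, which includes the comparison of the Leavitt algebra $L_{2}$ with its Cuntz splice.

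The linear ingredient is classical. Non-isomorphic $G$-sets with isomorphic permutation modules go back to Gassmann and Brauer, and over $\Z$ to Conlon \cite{co} and Scott \cite{sc}. For groups in place of groupoids, the integral isomorphism problem was answered negatively by Hertweck \cite{he}. Odometers of torsion-free crystallographic groups were used by Deeley \cite{de} to construct principal counterexamples to the HK conjecture. Our subshifts are Toeplitz subshifts over such odometers, as in \cite{cp}. Baire category in spaces of subshifts has been studied by Hochman \cite{ho}.

\bigskip

\textbf{Conventions:} Rings and homomorphisms are unital. The permutation module of a $G$-set $X$ is written $k[X]$. A \emph{subquotient} of a group is a quotient of one of its subgroups. We put $\Omega=\{0,1\}^{\mathbb{N}}$. The eventually constant sequences form a countable dense subset $\Omega_{0}\subset\Omega$.

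\section{Permutation lattices}

Let $a,b:G\to N$ be homomorphisms of finite groups. With $a$ fixed, we write $N_{b}$ for the set $N$ with the action
$$g\cdot n=a(g)\,n\,b(g)^{-1}.$$
A subgroup $H$ has a fixed point in $N_{b}$ if and only if $a|_{H}$ and $b|_{H}$ are conjugate. If $b=c^{-1}ac$ on $H$, then $n\mapsto nc$ is an isomorphism of $H$-sets $N_{a}\to N_{b}$.

We use three classical facts (see \cite[\S\S 31, 80, 81]{cure}).
\begin{itemize}
\item (Burnside) A finite $G$-set $S$ is determined by the numbers $|S^{H}|$. The functions $H\mapsto|S^{H}|$ span the $\mathbb{Q}$-valued functions on conjugacy classes of subgroups.
\item (Conlon \cite{co}) Let $\ell$ be a prime. Suppose that $|S^{H}|=|T^{H}|$ for every subgroup $H$ having a normal $\ell$-subgroup with cyclic quotient. Then $\Z_{\ell}[S]\simeq\Z_{\ell}[T]$.
\item (Jacobinski \cite{ja}) If two $\Z G$-lattices $M$ and $M'$ are isomorphic over $\Z_{\ell}$ for all $\ell$, then $M^{\oplus h}\simeq M'^{\oplus h}$ for some $h\geq 1$.
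\end{itemize}

\begin{prop}\label{plat}
Let $G$ be a finite non-solvable group. There are a finite group $N$ and homomorphisms $a,b:G\to N$ such that $N_{b}$ has no $G$-fixed point and $\Z[N_{a}]\simeq\Z[N_{b}]$.
\end{prop}

\textit{Proof:} By Burnside's theorem there are $G$-sets $S$ and $T$ with $|S^{H}|=|T^{H}|$ for all proper subgroups $H$, and $|S^{G}|\neq|T^{G}|$. They have the same cardinality, so they define homomorphisms $a$ and $b$ to one symmetric group $N$. These are not conjugate, but their restrictions to each proper subgroup are. Hence $N_{b}$ has no fixed point, and $N_{a}\simeq N_{b}$ as $H$-sets for all proper $H$.

The subgroups in Conlon's theorem are solvable, and therefore proper. It follows that $\Z[N_{a}]^{\oplus h}\simeq\Z[N_{b}]^{\oplus h}$ for some $h$. We now replace $N$ by $N\times\Z/h$, with $a$ and $b$ trivial in the second factor. \hfill $\Box$

\begin{prop}\label{pbr}
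Let $G=(\Z/p)^{2}$. There are a finite group $N$ and homomorphisms $a,b:G\to N$ such that $G$ acts faithfully on $N_{a}$ and on $N_{b}$, the set $N_{b}$ has no $G$-fixed point, and $k[N_{a}]\simeq k[N_{b}]$ for every field $k$ of characteristic different from $p$.
\end{prop}

\textit{Proof:} Let $S$ be the disjoint union of $G$ and $p$ fixed points. Let $T$ be the disjoint union of the sets $G/C$ for the $p+1$ subgroups $C$ of order $p$. Both have $p^{2}+p$ elements, and each $C$ fixes exactly $p$ points in each. Only $S$ has a $G$-fixed point. Let $a$ and $b$ be the corresponding homomorphisms to the symmetric group $N$ on $p^{2}+p$ letters.

As before, $N_{b}$ has no fixed point, and $N_{a}\simeq N_{b}$ over each cyclic subgroup. The action on $N_{a}$ is faithful because $a$ is injective and $N$ has trivial centre, so the action on $N_{b}$ is faithful too. If $\mathrm{char}\,k\neq p$, the two modules are semisimple and each $g\in G$ has the same characteristic polynomial on both. They are isomorphic by the Brauer--Nesbitt theorem. \hfill $\Box$

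\section{A family of subshifts}

Fix a non-trivial finite group $G$ and write $G=F/R$ with $F$ free of finite rank. The group $\Pi=F/[R,R]$ is torsion-free \cite{ak}. It is an extension of $G$ by the free abelian group $L'=R/[R,R]$, which has finite rank.

Put $m=|G|+1$. Multiplication by $m$ fixes the extension class in $H^{2}(G,L')$. Therefore there is an endomorphism $\theta$ of $\Pi$ inducing multiplication by $m$ on $L'$ and the identity on $G$. We set
$$\Lambda=\Z\times\Pi, \qquad L=\Z\times L', \qquad \Lambda_{j}=m^{j}\Z\times\theta^{j}(\Pi) \quad (j\geq 0).$$
Then $\Lambda_{j}\cap L=m^{j}L$ and $L\Lambda_{j}=\Lambda$. We will need the fact that $\theta^{j}(\Pi)$ still maps onto $G$.

The group $\Lambda$ acts on the Cantor set $O=\varprojlim\Lambda/\Lambda_{j}$, whose base point we call $u_{0}$. As an $L$-space, $O$ is the completion $\varprojlim L/m^{j}L$, so $L$ acts freely with dense orbits. The action of $\Lambda$ is free as well, since $\lambda^{|G|}$ is a non-trivial element of $L$ whenever $\lambda\neq 1$.

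Choose a point $o\in O$ outside $\Lambda u_{0}$. For $u\neq o$ let $\nu(u)$ be the largest $j$ for which $u$ and $o$ have the same image in $\Lambda/\Lambda_{j}$. The function $\nu$ is locally constant on $O\setminus\{o\}$. On every punctured neighbourhood of $o$ it takes all sufficiently large values.

\begin{df}
Let $\Lambda$ act on $\{0,1\}^{\Lambda}$ by $(\mu z)(\lambda)=z(\lambda\mu)$. For $\omega\in\Omega$ we define $z_{\omega}(\lambda)=\omega_{\nu(\lambda u_{0})}$, and we let $Z_{\omega}$ be the closure of the orbit of $z_{\omega}$.
\end{df}

The map $\omega\mapsto z_{\omega}$ is clearly continuous.

\begin{prop}\label{psub}
\begin{enumerate}
\item Each $Z_{\omega}$ is minimal.
\item If $\omega\notin\Omega_{0}$, then $\Lambda$ acts freely on $Z_{\omega}$.
\item If $\omega\in\Omega_{0}$, then $z_{\omega}$ is fixed by some $\Lambda_{j}$, so $Z_{\omega}$ is a finite orbit.
\item Let $\omega^{(n)}\to\omega\in\Omega_{0}$, and let $z$ be a limit of points $z_{n}\in Z_{\omega^{(n)}}$. Then the orbit closure of $z$ contains $Z_{\omega}$.
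\end{enumerate}
\end{prop}

\textit{Proof:} If $j>\nu(\lambda u_{0})$ and $\mu\in\Lambda_{j}$, then $z_{\omega}(\lambda\mu)=z_{\omega}(\lambda)$. So the set of return times of $z_{\omega}$ to any of its neighbourhoods contains a subgroup of finite index. This gives $(1)$. If $\omega$ is constant from the index $j$ onwards, then $u\mapsto\omega_{\nu(u)}$ extends to a function on $O$ which factors through $\Lambda/\Lambda_{j}$. This gives $(3)$.

Suppose now that $\omega^{(n)}\to\omega$, with $\omega$ arbitrary, and that $z_{n}\in Z_{\omega^{(n)}}$ converges to $z$. We may assume that $z_{n}=\mu_{n}z_{\omega^{(n)}}$, and that $\mu_{n}u_{0}$ converges to some $u\in O$. Then
\begin{equation}\label{elim}
z(\lambda)=\omega_{\nu(\lambda u)} \qquad \text{whenever } \lambda u\neq o.
\end{equation}
Since the action on $O$ is free, this leaves out at most one $\lambda$. If $\omega\in\Omega_{0}$, it follows that $z$ differs in at most one coordinate from a point of $Z_{\omega}$. Translating that coordinate to infinity proves $(4)$.

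For $(2)$, let $z\in Z_{\omega}$ be fixed by $\mu\neq 1$. Passing to a power, we assume $\mu\in L$. Formula (\ref{elim}) applies to $z$. As $L$ is commutative, it gives $\omega_{\nu(v)}=\omega_{\nu(\mu v)}$ for all but at most two points $v\in Lu$. By density this holds for every $v$ other than $o$ and $\mu^{-1}o$. The right hand side is constant near $o$, because $\mu o\neq o$. Hence $\omega$ is eventually constant. \hfill $\Box$

\section{The actions and their crossed products}

We keep $G$ and $\Lambda$, and fix a homomorphism $a:G\to N$ to a non-trivial finite group. Let $N^{(\Z)}\subset N^{\Z}$ be the group of finitely supported sequences. For a homomorphism $b:G\to N$ we let $\Lambda$ act on $N^{\Z}$ by
$$\big((t,\pi)x\big)_{s}=a(g)\,x_{s-t}\,b(g)^{-1},$$
where $g$ is the image of $\pi$ in $G$. For $b=a$ this is an action by group automorphisms, and we use it to form
$$\Gamma=N^{(\Z)}\rtimes\Lambda.$$
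The group $\Gamma$ is finitely generated. It is amenable, being an extension of a virtually abelian group by a locally finite one.

For any $b$, the displayed action and left multiplication by $N^{(\Z)}$ together define an action of $\Gamma$ on $N^{\Z}$. We denote this $\Gamma$-space by $X_{b}$. For a non-empty closed invariant subset $W\subset\{0,1\}^{\Lambda}$ we put
$$E_{b}(W)=X_{b}\times W, \qquad A_{b}(W,k)=C(E_{b}(W),k)\rtimes\Gamma,$$
where $\Gamma$ acts on $W$ through $\Lambda$.

\begin{prop}\label{pact}
\begin{enumerate}
\item The action on the Cantor set $E_{b}(W)$ is expansive. For $\omega\notin\Omega_{0}$ the action on $E_{b}(Z_{\omega})$ is free and minimal.
\item An isomorphism of $kG$-modules $k[N_{b}]\simeq k[N_{b'}]$ induces an isomorphism of $k$-algebras $A_{b}(W,k)\simeq A_{b'}(W,k)$. If the former is given by an orthogonal matrix, the latter preserves the involutions.
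\end{enumerate}
\end{prop}

\textit{Proof:} The translates of the function $(x,z)\mapsto(x_{0},z(1))$ separate points. The group $N^{(\Z)}$ acts freely and minimally on $X_{b}$ and trivially on $W$. So $(1)$ follows from Prop. \ref{psub}.

The crossed product of $C(N,k)$ by left translations is $\mathrm{End}_{k}(k[N])$. Therefore
$$B:=C(N^{\Z},k)\rtimes N^{(\Z)}=\bigcup_{n}B_{n}, \qquad B_{n}=\bigotimes_{|s|\leq n}\mathrm{End}_{k}(k[N]),$$
and
\begin{equation}\label{ecross}
A_{b}(W,k)=\big(B\otimes_{k}C(W,k)\big)\rtimes\Lambda.
\end{equation}
Here $(t,\pi)$ acts on $B$ by shifting the tensor factors and conjugating each of them by the permutation matrix of $g$ on $N_{b}$. Given an isomorphism $T:k[N_{b}]\to k[N_{b'}]$, conjugation by $T$ in every factor is an automorphism of $B$ which intertwines the two actions of $\Lambda$. This proves the first part of $(2)$. The involution of $B$ is transposition in each factor, which gives the second part. \hfill $\Box$

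\section{Orbit equivalence}

Let $G_{1},\dots,G_{r}$ be pairwise non-isomorphic non-abelian finite simple groups all of whose proper subgroups are solvable. By Dickson's classification of subgroups one can take $G_{i}=PSL_{2}(2^{q_{i}})$ for distinct primes $q_{i}$. Choose $a_{i},b_{i}:G_{i}\to N_{i}$ as in Prop. \ref{plat}, and put
$$G=\prod_{i}G_{i}, \qquad N=\prod_{i}N_{i}, \qquad a=\prod_{i}a_{i}.$$
For $J\subset\{1,\dots,r\}$ let $b_{J}:G\to N$ have components $b_{i}$ for $i\in J$ and $a_{i}$ for $i\notin J$. We write $X_{J}$ and $E_{J}(W)$ for $X_{b_{J}}$ and $E_{b_{J}}(W)$.

\begin{thm}\label{t1}
For all $\omega$ outside a meagre subset of $\Omega$, the $2^{r}$ actions of $\Gamma$ on the spaces $E_{J}(Z_{\omega})$ have all the properties stated in Thm. \ref{ti1}.
\end{thm}

\textit{Proof:} The lattices $\Z[N_{b_{J}}]$ are external tensor products of isomorphic lattices, so they are all isomorphic. Over $\mathbb{R}$, isomorphic orthogonal representations are orthogonally isomorphic, by polar decomposition. In view of Prop. \ref{pact}, only the assertion about orbit equivalence remains.

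Fix $J\neq J'$. By symmetry we may choose $i\in J'\setminus J$. We first compare the stabilizers of the non-free actions.

\begin{lem}\label{lstab}
\begin{enumerate}
\item Let $\omega\in\Omega_{0}$, and let $\mathbf{1}\in X_{J}$ be the constant sequence equal to the identity. Then $G_{i}$ is a subquotient of the stabilizer of $(\mathbf{1},z_{\omega})$.
\item The group $G_{i}$ is not a subquotient of the stabilizer of any point of $X_{J'}$.
\end{enumerate}
\end{lem}

\textit{Proof:} Suppose that $\Lambda_{j}$ fixes $z_{\omega}$. As $i\notin J$, the inverse image of $G_{i}$ in $\theta^{j}(\Pi)$ fixes $(\mathbf{1},z_{\omega})$. It maps onto $G_{i}$, which proves $(1)$.

The stabilizer of $x\in X_{J'}$ meets $N^{(\Z)}$ trivially, so it is isomorphic to its image $S$ in $\Lambda$. Let $H$ be the image of $S\cap\Pi$ in $G$. The groups $S/(S\cap\Pi)$ and $S\cap L'$ are abelian. Hence every non-abelian simple subquotient of $S$ is a subquotient of $H$.

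Each element of $H$ fixes $x_{s}\in N_{b_{J'}}$ for all but finitely many $s$. Since $H$ is finite, some $x_{s}$ is fixed by all of $H$. Thus $H\subset\prod_{l}H_{l}$, with $H_{l}\subset G_{l}$ and $H_{i}\neq G_{i}$. If $G_{i}$ were a subquotient of $H$, it would be a subquotient of some $H_{l}$. As proper subgroups of $G_{l}$ are solvable, we would have $H_{l}=G_{l}\simeq G_{i}$. This forces $l=i$, a contradiction. \hfill $\Box$ \\

We now encode orbit equivalences by finite data. Fix a finite symmetric generating set $\Sigma$ of $\Gamma$ containing the generator $\tau$ of the factor $\Z\subset\Lambda$. Put $\widehat{E}=X_{J}\times\{0,1\}^{\Lambda}$. A \emph{rule} is a family of locally constant functions
$$c_{\sigma},\,d_{\sigma}:\widehat{E}\to\Gamma \quad (\sigma\in\Sigma), \qquad q:\widehat{E}\to N.$$
There are only countably many rules. Given a rule, a word $w$ in $\Sigma$ and $e\in\widehat{E}$, we define recursively
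$$d(\emptyset,e)=1, \qquad w*e=d(w,e)\,e, \qquad d(\sigma w,e)=d_{\sigma}(w*e)\,d(w,e).$$
We also define a continuous map $f:\widehat{E}\to X_{J'}$ by $f(e)_{s}=q(\tau^{-s}*e)$. We say that the rule is \emph{valid at $e$} if the following conditions hold.
\begin{itemize}
\item[(a)] $d(w,e)$ only depends on the element of $\Gamma$ represented by $w$.
\item[(b)] $d(w,e)=\sigma$ whenever $\sigma\in\Sigma$ and $w$ represents $c_{\sigma}(e)$.
\item[(c)] $f(\sigma*e)=\sigma f(e)$ for all $\sigma\in\Sigma$.
\end{itemize}
The set of points at which a given rule is valid is closed.

\begin{lem}\label{lrule}
If $\omega\notin\Omega_{0}$ and $E_{J}(Z_{\omega})$ is continuously orbit equivalent to $E_{J'}(Z_{\omega})$, then some rule is valid on all of $E_{J}(Z_{\omega})$.
\end{lem}

\textit{Proof:} Let $(h,c,c')$ be an orbit equivalence. On $E_{J}(Z_{\omega})$ put $c_{\sigma}(e)=c(\sigma,e)$ and $d_{\sigma}(e)=c'(\sigma,h(e))$, and let $q(e)$ be the coordinate $x_{0}$ of $h(e)$. Extend these to locally constant functions on $\widehat{E}$.

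For $e\in E_{J}(Z_{\omega})$ we have $h(w*e)=w\,h(e)$. Conditions (a) and (b) follow because the action is free. Moreover $f(e)$ is the component of $h(e)$ in $X_{J'}$, which gives (c). \hfill $\Box$

\begin{lem}\label{lnorule}
If $\omega\in\Omega_{0}$, then no rule is valid on all of $E_{J}(Z_{\omega})$.
\end{lem}

\textit{Proof:} Suppose that one is. By (a), the operation $*$ is an action of $\Gamma$ on $E_{J}(Z_{\omega})$, and
$$d(\gamma\delta,e)=d(\gamma,\delta*e)\,d(\delta,e).$$
By (c), the map $f$ is equivariant for this action.

The map $d(-,e):\Gamma\to\Gamma$ is surjective. Indeed, its image contains $1$, and if $d(\delta,e)=\gamma$, then (b) gives $d(c_{\sigma}(\gamma e)\delta,e)=\sigma\gamma$.

Let $S_{*}$ be the stabilizer of $e$ for the action $*$. It is the inverse image under $d(-,e)$ of the ordinary stabilizer of $e$, and $d(-,e)$ is a homomorphism on $S_{*}$. Also $S_{*}$ fixes $f(e)$. Thus the stabilizer of $e$ is a subquotient of the stabilizer of $f(e)\in X_{J'}$. For $e=(\mathbf{1},z_{\omega})$ this contradicts Lem. \ref{lstab}. \hfill $\Box$ \\

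For a rule $\rho$, let $\Omega_{\rho}$ be the set of $\omega$ such that $\rho$ is valid on $E_{J}(Z_{\omega})$. This is the same as being valid at $(x,\lambda z_{\omega})$ for all $x$ and $\lambda$, so $\Omega_{\rho}$ is closed. By Lem. \ref{lnorule} it misses the dense set $\Omega_{0}$, and hence it is nowhere dense. By Lem. \ref{lrule}, the two actions are not continuously orbit equivalent when $\omega$ lies outside the meagre set $\Omega_{0}\cup\bigcup_{\rho}\Omega_{\rho}$. There are finitely many pairs $(J,J')$, so Thm. \ref{t1} is proved. \hfill $\Box$ \\

By Baire's theorem such parameters $\omega$ exist, and Thm. \ref{ti1} follows.

\section{Dependence on the characteristic}

In this section $G=(\Z/p)^{2}$, and $N$, $a$ and $b$ are those of Prop. \ref{pbr}.

\begin{thm}\label{t2}
For all $\omega$ outside a meagre subset of $\Omega$, the actions on $E_{a}(Z_{\omega})$ and $E_{b}(Z_{\omega})$ are free, minimal and expansive, and have the following property. For a field $k$, the $k$-algebras $A_{a}(Z_{\omega},k)$ and $A_{b}(Z_{\omega},k)$ are isomorphic if and only if $\mathrm{char}\,k\neq p$.
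\end{thm}

\textit{Proof:} By Prop. \ref{pbr} and Prop. \ref{pact} we only have to exclude isomorphisms in characteristic $p$. The algebras are finitely generated, since the actions are expansive, and they are defined over $\mathbb{F}_{p}$. An isomorphism over a field of characteristic $p$ is thus defined, together with its inverse, over a finitely generated $\mathbb{F}_{p}$-algebra. It therefore specializes to an isomorphism over $\overline{\mathbb{F}}_{p}$. From now on $k=\overline{\mathbb{F}}_{p}$, and we omit it from the notation.

Assume for a contradiction that $A_{a}(Z_{\omega})\simeq A_{b}(Z_{\omega})$ for a non-meagre set of $\omega$.

\begin{lem}\label{llimit}
There are $\omega\in\Omega_{0}$ and a non-empty closed invariant set $W\subset\{0,1\}^{\Lambda}$ such that every orbit closure in $W$ contains $Z_{\omega}$, and $A_{a}(W)\simeq A_{b}(W)$.
\end{lem}

\textit{Proof:} Fix finite generating sets of $A_{a}(\{0,1\}^{\Lambda})$ and $A_{b}(\{0,1\}^{\Lambda})$. They generate all the quotients $A_{a}(W)$ and $A_{b}(W)$. An isomorphism and its inverse are described by finitely many non-commutative polynomials over $k$, giving the images of the generators. There are countably many such families of polynomials, so one family describes an isomorphism for a somewhere dense set of parameters.

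In this set choose a sequence $\omega^{(n)}$ converging to some $\omega\in\Omega_{0}$. After passing to a subsequence, $Z_{\omega^{(n)}}$ converges in the Hausdorff metric to a closed invariant set $W$. Every orbit closure in $W$ contains $Z_{\omega}$, by Prop. \ref{psub}$(4)$.

A clopen set is disjoint from $W$ if and only if it is disjoint from $Z_{\omega^{(n)}}$ for all large $n$. So a polynomial in the generators vanishes in $A_{a}(W)$ if and only if it vanishes in $A_{a}(Z_{\omega^{(n)}})$ for all large $n$, and likewise for $b$. Our family therefore defines mutually inverse homomorphisms between $A_{a}(W)$ and $A_{b}(W)$. \hfill $\Box$ \\

Let $P=Z_{\omega}$ be the finite orbit given by the lemma, and let $\Lambda_{P}$ be the stabilizer of $z_{\omega}$. It contains some $\Lambda_{j}$. Its image in $\Z\times G$ is therefore $\Delta=t\Z\times G$ for some $t\geq 1$. The kernel $K$ of $\Lambda_{P}\to\Delta$ is free abelian of finite rank and acts trivially on $B$.

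In the next two lemmas $A$ stands for either $A_{a}$ or $A_{b}$. By (\ref{ecross}), $A(P)$ is the algebra of matrices of size $|P|$ over $B\rtimes\Lambda_{P}$.

\begin{lem}\label{lideal}
The ideals of $B\rtimes\Lambda_{P}$ are exactly those generated by the $\Lambda_{P}$-invariant ideals of $k[K]$. A proper ideal of $A(P)$ contains no non-zero idempotent.
\end{lem}

\textit{Proof:} The algebra $B$ is simple with centre $k$. An inner automorphism of $B$ fixes all but finitely many tensor factors pointwise. No non-trivial element of $\Delta$ does so, because $G$ acts faithfully on $N_{a}$ and $N_{b}$. Hence the simple $B$-bimodules $B\lambda$ and $B\lambda'$ are isomorphic only when $\lambda$ and $\lambda'$ have the same image in $\Delta$.

It follows that every ideal of $B\rtimes\Lambda_{P}$ is homogeneous for the grading by $\Delta$. Each homogeneous component contains a unit, so the ideal is generated by its intersection with $B\otimes k[K]$. This intersection is $B\otimes\mathfrak{a}$ for an invariant ideal $\mathfrak{a}\subset k[K]$. This proves the first assertion.

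If $\mathfrak{a}$ is proper, then $\bigcap_{n}\mathfrak{a}^{n}=0$, as $k[K]$ is a noetherian domain. Since $B\rtimes\Lambda_{P}$ is free over $k[K]$, the powers of the corresponding ideal of $A(P)$ also have zero intersection. An idempotent of an ideal lies in all its powers, and the second assertion follows. \hfill $\Box$

\begin{lem}\label{lker}
The kernel $I$ of $A(W)\to A(P)$ is the largest proper ideal of $A(W)$ which is generated by idempotents.
\end{lem}

\textit{Proof:} The ideal $I$ is generated by the characteristic functions $1_{U}$ of the clopen sets $U\subset W\setminus P$. Let $I'$ be an ideal generated by idempotents and not contained in $I$. By Lem. \ref{lideal} it maps onto $A(P)$, so $1=y+y'$ with $y\in I$ and $y'\in I'$. Choose $U$ as above with $1_{U}y=y$. Then $1-1_{U}=(1-1_{U})y'$ lies in $I'$.

Every orbit in $W$ meets the neighbourhood $W\setminus U$ of $P$. Finitely many translates of $W\setminus U$ thus cover $W$, and so $I'=A(W)$. \hfill $\Box$ \\

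Lemmas \ref{llimit} and \ref{lker} give $A_{a}(P)\simeq A_{b}(P)$. We show that this is impossible by comparing simple quotients.

By Lem. \ref{lideal}, a simple quotient of $A(P)$ is a matrix algebra over $Q=(B\rtimes\Lambda_{P})/(\mathfrak{a})$, with $\mathfrak{a}$ a maximal invariant ideal of $k[K]$. As $\Lambda_{P}$ acts on $K$ through a finite group, $\kappa=k[K]/\mathfrak{a}$ is a finite product of copies of $k$. The algebra $Q$ is a twisted crossed product of $D=B\otimes\kappa$ by $\Delta$. Since $D$ is an increasing union of finite-dimensional semisimple algebras, all $D$-modules are flat.

Let $M'$ be a right $Q$-module and $M$ a left $Q$-module. The group $\Delta$ acts on $V=M'\otimes_{D}M$ by $y'\otimes y\mapsto y'\lambda^{-1}\otimes\lambda y$. The coinvariants are $M'\otimes_{Q}M$, and $V$ is induced from the trivial subgroup when $M$ is free. Taking a free resolution of $M$, we obtain
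\begin{equation}\label{etor}
\mathrm{Tor}^{Q}_{n}(M',M)\simeq H_{n}(\Delta,V).
\end{equation}

\begin{lem}\label{ltor}
\begin{enumerate}
\item Some simple quotient of $A_{a}(P)$ has modules $M'$ and $M$ with $\dim\mathrm{Tor}_{n}(M',M)=2n+1$ for all $n\geq 0$.
\item Over every simple quotient of $A_{b}(P)$, all modules satisfy $\dim\mathrm{Tor}_{n+2}(M',M)=\dim\mathrm{Tor}_{n}(M',M)$ for $n\geq 2$.
\end{enumerate}
\end{lem}

\textit{Proof:} By Morita invariance we may work with the algebras $Q$.

$(1)$ Take for $\mathfrak{a}$ the augmentation ideal, so that $Q=B\rtimes\Delta$. Let $M$ be the vector space with basis the orbit $N^{(\Z)}\subset X_{a}$, with its natural left action. Let $M'$ be the same space, made into a right module by the involution. Then $M$ is the union of the simple $B_{n}$-modules spanned by the sequences supported in $[-n,n]$. Hence $M'\otimes_{B}M$ is one-dimensional, spanned by $\mathbf{1}\otimes\mathbf{1}$, and $\Delta$ acts trivially on it. By (\ref{etor}) the Tor groups are $H_{n}(\Z\times(\Z/p)^{2},k)$, of dimension $2n+1$.

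$(2)$ As a $G$-module, $V$ is the colimit of the modules $V_{l}=M'\otimes_{B_{l}\otimes\kappa}M$. For $y\in N$, let $\varepsilon_{y}\in B$ be the characteristic function of $\{x:x_{l+1}=y\}$. These idempotents commute with $B_{l}\otimes\kappa$, so
$$V_{l}=\bigoplus_{y\in N}M'\otimes_{B_{l}\otimes\kappa}\varepsilon_{y}M.$$
The group $G$ permutes the summands as it permutes $N_{b}$, that is, without a fixed point. Thus $V_{l}$ is a direct sum of modules induced from subgroups of order at most $p$.

Let $\xi_{1},\xi_{2}\in H^{2}(G,\mathbb{F}_{p})$ be the Bocksteins of a basis of $H^{1}(G,\mathbb{F}_{p})$. Choose $\alpha\in k\setminus\mathbb{F}_{p}$, and put $\zeta=\xi_{1}+\alpha\xi_{2}$. This class has non-zero restriction to each subgroup of order $p$. By Shapiro's lemma and the periodicity of the homology of cyclic groups, cap product with $\zeta$ is an isomorphism $H_{n+2}(G,V_{l})\to H_{n}(G,V_{l})$ for $n\geq 1$. Passing to the colimit, the same holds for $V$, and these isomorphisms commute with the action of $t\Z$. The exact sequences
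$$0\to H_{n}(G,V)_{t\Z}\to H_{n}(\Delta,V)\to H_{n-1}(G,V)^{t\Z}\to 0$$
and (\ref{etor}) now give the result. \hfill $\Box$ \\

Lemma \ref{ltor} contradicts $A_{a}(P)\simeq A_{b}(P)$. This proves Thm. \ref{t2}, and hence Thm. \ref{ti2}. \hfill $\Box$

\section{Applications}\label{sapp}

Throughout this section $E_{J}$ denotes the $2^{r}$ actions of Thm. \ref{ti1}.

\subsection{Cartan subalgebras}

\begin{cor}
Over every field $k$ there is a finitely generated simple algebra with $2^{r}$ subalgebras, pairwise inequivalent under ring automorphisms, each of which is the diagonal in a presentation as the crossed product of a free minimal action of the same group.
\end{cor}

\textit{Proof:} Identify the algebras $C(E_{J},k)\rtimes\Gamma$ by Thm. \ref{ti1}$(1)$. By the reconstruction theorem, an automorphism taking one diagonal onto another would contradict Thm. \ref{ti1}$(3)$. \hfill $\Box$

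\subsection{Involutions}

\begin{cor}
There is a finitely generated ring $A$ with $2^{r}$ involutions which are pairwise non-conjugate under $\mathrm{Aut}(A)$, but become conjugate on $A\otimes\mathbb{R}$.
\end{cor}

\textit{Proof:} We use an observation made by Carlsen \cite{ca} for Leavitt path algebras. Let $f=\sum f_{\gamma}\gamma$ have integer coefficients and satisfy $f=f^{*}f$. Comparing the coefficients of $1$ gives $f_{1}(e)=\sum_{\gamma}f_{\gamma}(\gamma e)^{2}$. Since $f_{1}(e)\leq f_{1}(e)^{2}$, we get $f_{\gamma}=0$ for $\gamma\neq 1$.

So the diagonal of $C(E_{J},\Z)\rtimes\Gamma$ is the span of the self-adjoint idempotents, and an isomorphism preserving the involutions preserves the diagonals. The result follows from the reconstruction theorem and Thm. \ref{ti1}. \hfill $\Box$

\subsection{Full groups and $L^{p}$ crossed products}

Two free minimal Cantor actions are continuously orbit equivalent if their topological full groups are isomorphic \cite{ma}. The same conclusion holds if their reduced $L^{p}$ crossed products are isometrically isomorphic for some $p\in[1,\infty)\setminus\{2\}$ \cite{cgt}. Thm. \ref{ti1} therefore has the following consequence.

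\begin{cor}
The ring $C(E,\Z)\rtimes\Gamma$ of a free minimal Cantor action does not determine its topological full group. For $p\in[1,\infty)\setminus\{2\}$, it does not determine the reduced $L^{p}$ crossed product up to isometric isomorphism.
\end{cor}

\end{document}
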